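\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\overline D}
\newcommand{\Bc}{\check B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Uniqueness for diffusions with degenerate Wentzell conditions\\ in rough domains}
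\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\R^d$ be a bounded open set, $A$ a uniformly elliptic diffusion operator, and $B$ a possibly degenerate diffusion operator satisfying the positive maximum principle on $\cD$. Both have Lipschitz coefficients. We prove uniqueness in law for the diffusion governed by $A$ in $D$ and by $B$ on $\partial D$. No obliqueness, transversality or bracket condition is imposed on $B$.

For initial points in $D$, the domain need only be stable in the sense of Keldysh, as is every domain with continuous boundary. Under an exterior corkscrew condition, uniqueness holds from every point of $\cD$. In that case we give necessary and sufficient conditions for existence in the constrained martingale problem and for the viscosity comparison principle.

The examples include reflection that is tangential on an arbitrary part of the boundary, degenerate second order boundary conditions, and oblique reflection on the graph of an arbitrary continuous function.
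\end{abstract}

\section{Introduction}

A diffusion in a domain $D$ is described by an operator $A$, which acts in the interior, and by a boundary condition. Wentzell \cite{We59} showed that, in a smooth domain, the conditions compatible with a conservative process with continuous paths take the form
\begin{equation}\label{went}
Bu=\rho Au\qquad\text{on }\partial D.
\end{equation}
Here $\rho\ge0$ measures stickiness, and $B$ is a differential operator of order at most two that satisfies the positive maximum principle on $\cD$. Oblique reflection is the case $B=l\cdot\nabla$, $\rho=0$. The basic question is whether these data determine the process.

Without a boundary, It\^o's theorem says that Lipschitz coefficients suffice. With a boundary, the known uniqueness theorems ask for more, typically a smooth domain or a boundary operator that pushes strictly inward. Costantini and Kurtz \cite{CK15} proved that uniqueness follows from a comparison principle for viscosity solutions. They named nonsmooth boundaries, second order boundary operators and tangential reflection as the situations in which uniqueness remained difficult. The comparison principle is difficult in the same situations. For tangential reflection they used a theorem of Popivanov and Kutev \cite{PK05}, which requires the tangency set to be a submanifold and the coefficients of $A$ to have a special structure near it.

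We show that, if $A$ is uniformly elliptic, Lipschitz coefficients suffice here too. The operator $B$ may degenerate, become tangential or vanish on any part of the boundary. If $D$ is stable in the sense of Keldysh, the constrained martingale problem has at most one solution from each point of $D$. If $D$ satisfies an exterior corkscrew condition, the same holds from each point of $\cD$ (Theorem \ref{thm:con}). These results follow from uniqueness for Kurtz's patchwork martingale problem (Theorems \ref{thm:stable} and \ref{thm:cork}), for which stability of the domain cannot be dispensed with (Proposition \ref{prop:nec}).

Under the corkscrew condition, existence and comparison depend only on the diffusion generated by $B$. The constrained problem has a solution from every point if and only if this diffusion leaves $\partial D\cap\{\rho=0\}$ immediately. The comparison principle holds if and only if it cannot be trapped in that set (Theorem \ref{thm:comp}).

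The proof works with the occupation measures of a solution. We first show that the interior occupation measure has a square integrable density and that the boundary occupation measure has finite energy. This step combines positivity of the measures with a degenerate version of the Sobolevski\u{\i}--Ladyzhenskaya inequality for the scalar product of two elliptic operators. Brezis and Evans \cite{BE79} used that inequality for the Bellman equation with two operators. Next we take the potential $w$ of the difference of two boundary measures. It is harmonic in $D$. After commuting $A$ with $B$, we find that outside $D$ it solves a resolvent equation for the time reversal of $B$, with a right side of lower order in $w$. The reversed motion leaves the exterior invariant, and this forces $w=0$. Commuting the boundary operator with the equation is a classical device in the tangential derivative problem (see \cite{Wi79,PP97}). Here the commutation is done in the whole space, so no coordinates on the boundary are needed.

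Wentzell conditions in smooth domains have been studied by semigroup methods \cite{SU65,BCP68}, stochastic equations \cite{Wa71} and martingale problems \cite{SV71,An76}. Degenerate conditions, again in smooth domains, are treated in \cite{Ta79,Ca86,TW88,Ct92}; these papers and \cite{PK05,CK15} are the closest to our results on degenerate $B$. For nonsmooth domains the closest result is that of Dupuis and Ishii \cite{DI93}, who allow a $C^2$ direction of reflection satisfying a uniform cone condition. Burdzy, Chen, Marshall and Ramanan \cite{BCMR17} construct obliquely reflected Brownian motion in rough planar domains by conformal mapping. Some of these works cover things that we do not, such as a degenerate $A$, jumps or pathwise uniqueness. Directions of reflection that are discontinuous at corners, as in \cite{TW93}, are also outside our scope.

Section \ref{sec:back} gives the definitions and some preliminary facts. Sections \ref{sec:energy} and \ref{sec:dep} contain the two main estimates. Section \ref{sec:patch} proves uniqueness for the patchwork problem, and Section \ref{sec:con} treats the constrained problem and the comparison principle. Examples are collected in Section \ref{sec:ex}.

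\section{Background}\label{sec:back}

\subsection{The operators and the domain}

Throughout, $d\ge2$ and $D\subset\R^d$ is nonempty, bounded and open. We write $\ball(x,r)$ for an open ball, $j_\eps$ for an even, nonnegative mollifier supported in $\ball(0,\eps)$, and $\mu^\eps=\mu*j_\eps$. The constants $C,c>0$ depend only on $D$ and on the coefficients of
\[
Af=\tr(a\nabla^2f)+b\cdot\nabla f,\qquad
Bf=\sum_{k=1}^m\tau_k\cdot(\nabla^2f)\tau_k+l\cdot\nabla f .
\]
The following condition is assumed in all our results.

\begin{condition}\label{H}\hfill
\begin{itemize}
\item[a)] $a,b,\tau_1,\dots,\tau_m,l$ and $\rho$ are bounded and Lipschitz on $\R^d$, $\rho\ge0$, and $a$ is symmetric and uniformly positive definite.
\item[b)] If $f\in C_b^2(\R^d)$ attains its maximum over $\cD$ at $x$, then $Bf(x)\le0$.
\end{itemize}
\end{condition}

We call the solution $\xi^x$ of
\[
d\xi=l(\xi)\,dt+\sqrt2\sum_k\tau_k(\xi)\,d\mathsf W_k,\qquad \xi(0)=x,
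\]
where $\mathsf W$ is a Brownian motion, the \emph{$B$-diffusion}. By Theorem 4.5.4 of \cite{EK86}, Condition \ref{H}(b) gives a $\cD$-valued solution of the martingale problem for $B$ from each point of $\cD$. By It\^o's uniqueness theorem, $\xi^x$ therefore stays in $\cD$ when $x\in\cD$.

\begin{definition}
$D$ is \emph{stable} if every $u\in H^1(\R^d)$ that vanishes a.e.\ outside $\cD$ belongs to $H_0^1(D)$. It satisfies the \emph{exterior corkscrew condition} if there is $c_D>0$ such that, for all $x\notin D$ and $r>0$, the set $\ball(x,r)\setminus\cD$ contains a ball of radius $c_Dr$.
\end{definition}

\begin{remark}\label{rem:cork}
The corkscrew condition holds for Lipschitz domains, and it also allows outward cusps and fractal boundaries. By the Lebesgue density theorem it implies that $\partial D$ has measure zero. It also implies stability. Indeed, quasi every point is a Lebesgue point of a given $u\in H^1$. If $u=0$ a.e.\ outside $\cD$, its precise representative thus vanishes quasi everywhere outside $D$, and this property characterizes $H_0^1(D)$ (\cite{AH96}, Theorems 6.2.1 and 9.1.3).
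\end{remark}

Put $Z_k=\tau_k\cdot\nabla$. In the estimates, Condition \ref{H}(b) enters through the next lemma.

\begin{lemma}\label{lem:psi}
Let $\psi=\dist(\cdot,\cD)^2$ and $\psi_\eps=\psi*j_\eps+\eps^2$. Then $B\psi_\eps\le C\psi_\eps$ and $|Z_k\psi_\eps|\le C\psi_\eps$.
\end{lemma}

\begin{proof}
Let $|h|\le\eps$ and let $p$ be a point of $\cD$ nearest to $x+h$. Since $\xi^p$ stays in $\cD$, It\^o's formula gives, for $t\le1$,
\[
E\psi(\xi^x(t)+h)\le E|\xi^x(t)+h-\xi^p(t)|^2\le\psi(x+h)+Ct\,(\psi(x+h)+\eps^2).
\]
Integrating against $j_\eps(h)\,dh$ and differentiating at $t=0$ proves the first inequality.

The function $y\mapsto\exp(-N|y-x-h|^2)$ attains its maximum over $\cD$ at $p$. Applying Condition \ref{H}(b) and letting $N\to\infty$, we get $\tau_k(p)\cdot(x+h-p)=0$. For a.e.\ $h$ we have $\nabla\psi(x+h)=2(x+h-p)$, so
\[
|\tau_k(x)\cdot\nabla\psi(x+h)|\le C|x-p|\,|x+h-p|\le C(\psi(x+h)+\eps^2).
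\]
This gives the second inequality.
\end{proof}

\subsection{Martingale problems}

The following two formulations go back to Kurtz \cite{Ku90}; see also \cite{CK19}. All filtrations are taken to be right continuous.

\begin{definition}\label{def:con}
A solution of the \emph{constrained martingale problem} is an adapted pair $(X,\gamma)$ with the following properties. The process $X$ is cadlag with values in $\cD$. The process $\gamma$ is continuous and nondecreasing, starts at $0$, and increases only when $X\in\partial D$. The process $\gamma_0(t)=t-\int_0^t\rho(X)\,d\gamma$ is nondecreasing. Finally, for every $f\in C_b^2(\R^d)$,
\[
f(X(t))-\int_0^tAf(X)\,d\gamma_0-\int_0^tBf(X)\,d\gamma
\]
is a martingale.
\end{definition}

For $\rho=0$ this is the problem studied in \cite{CK15}, with one boundary operator. In general, $f(X(t))-\int_0^tAf(X)\,ds$ is a martingale whenever $f$ satisfies \eqref{went}.

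\begin{definition}\label{def:patch}
A solution of the \emph{patchwork martingale problem} is a continuous adapted process $(Y,\eta_0,\eta_1)$, with $Y$ in $\R^d$ and $\eta_0,\eta_1$ nonnegative and nondecreasing, such that
\[
\eta_0(t)+\eta_1(t)=t,\qquad \int_0^\infty\dist(Y,\cD)\,d\eta_0=\int_0^\infty\dist(Y,D^c)\,d\eta_1=0,
\]
and $f(Y(t))-\int_0^tAf(Y)\,d\eta_0-\int_0^tBf(Y)\,d\eta_1$ is a martingale for every $f\in C_b^2(\R^d)$.
\end{definition}

Let $\Pi_\nu$ be the set of laws of patchwork solutions for which $Y(0)$ has law $\nu$, and let $\Pi_x=\Pi_{\delta_x}$. By taking multiples we define $\Pi_\nu$ for every finite measure $\nu$. The shift $\vartheta_t$ maps a path to $(Y(t+\cdot),\eta_i(t+\cdot)-\eta_i(t))$. For $P\in\Pi_\nu$ and $\lambda>0$, the \emph{occupation measures}
\[
\mu_i(f)=E\int_0^\infty e^{-\lambda t}f(Y(t))\,d\eta_i(t),\qquad i=0,1,
\]
are carried by $\cD$ and $D^c$ respectively. They satisfy
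\begin{equation}\label{bar}
\mu_0((\lambda-A)u)+\mu_1((\lambda-B)u)=\nu(u),\qquad u\in C_b^2(\R^d).
\end{equation}

\begin{lemma}\label{lem:basic}\hfill
\begin{itemize}
\item[a)] $\Pi_\nu\ne\emptyset$, and $\bigcup_{\nu\in\mathcal K}\Pi_\nu$ is compact if $\mathcal K$ is compact.
\item[b)] Let $P$ be a solution. If $S$ is a stopping time and $H\ge0$ is bounded and $\cF_S$-measurable, then $\Gamma\mapsto E[H\,1_\Gamma\circ\vartheta_S;\,S<\infty]$ is a solution. So is $\Gamma\mapsto E\int_0^\infty e^{-\lambda t}H(t)\,1_\Gamma\circ\vartheta_t\,d\eta_i(t)$, for every bounded progressive $H\ge0$.
\item[c)] If $S$ is a stopping time and $\eta_0(S)=0$, then $Y$ can be continued after $S$ as a $B$-diffusion. If $\eta_1(S)=0$, the same is true with $A$ in place of $B$.
\item[d)] A solution that starts in $\cD$ stays in $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients are bounded, so tightness is immediate. The requirements in Definition \ref{def:patch} pass to weak limits. For existence, let $\kappa_n=1\wedge n\dist(\cdot,D^c)$, take a diffusion $Y$ with generator $\kappa_nA+(1-\kappa_n)B$, set $d\eta_0=\kappa_n(Y)\,dt$, and pass to a limit point. This proves (a).

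The first part of (b) is optional sampling. The second follows by integration, because $d\eta_i/dt$ has a progressive version. Part (c) is the usual concatenation of solutions of martingale problems.

For (d), let $f=(\psi_\eps-2\eps^2)_+^3$. Then $f=Af=0$ on $\cD$, and $Bf\le C(f+\eps^6)$ by Lemma \ref{lem:psi}. Hence $Ef(Y(t))\le C\eps^6e^{Ct}$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:law}
Let $\lambda_0>0$ and let $\mathcal N$ be a set of finite measures. Suppose that, for $\nu\in\mathcal N$ and $\lambda\ge\lambda_0$, the measures $\mu_0,\mu_1$ are the same for all $P\in\Pi_\nu$, and that $f\mu_i\in\mathcal N$ whenever $0\le f\in C_b$. Then $\Pi_\nu$ is a singleton for every $\nu\in\mathcal N$.
\end{lemma}

\begin{proof}
Consider variables $J_k=\int_0^\infty e^{-\lambda_kt}f_k(Y)\,d\eta_{i_k}$ with $\lambda_k\ge\lambda_0$ and $0\le f_k\in C_b$. They are bounded, and countably many of them separate paths. It is therefore enough to determine their joint moments. With $\lambda=\lambda_1+\dots+\lambda_n$,
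\[
E[J_1\cdots J_n]=\sum_{k=1}^nE\int_0^\infty e^{-\lambda t}f_k(Y(t))\Big(\prod_{i\ne k}J_i\Big)\circ\vartheta_t\,d\eta_{i_k}(t).
\]
By Lemma \ref{lem:basic}(b), the $k$th term is a moment of order $n-1$ of a solution with initial measure $f_k\mu_{i_k}\in\mathcal N$. This measure does not depend on $P$, so induction on $n$ applies.
\end{proof}

\subsection{Viscosity solutions}

For $\lambda>0$ and $h\in C(\cD)$, the resolvent equation for \eqref{went} is
\begin{equation}\label{res}
\lambda u-h-Au=0\quad\text{in }D,\qquad \rho(\lambda u-h)-Bu=0\quad\text{on }\partial D.
\end{equation}

\begin{definition}
A bounded upper semicontinuous function $u$ on $\cD$ is a \emph{subsolution} of \eqref{res} if the following holds. Whenever $f\in C_b^2(\R^d)$ and $u-f$ attains its maximum over $\cD$ at $x$, either $(\lambda u-h-Af)(x)\le0$, or $x\in\partial D$ and $(\rho(\lambda u-h)-Bf)(x)\le0$. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with $-h$ in place of $h$. The \emph{comparison principle} holds if $u\le v$ on $\cD$ for every subsolution $u$ and supersolution $v$, for all $\lambda$ and $h$.
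\end{definition}

\section{Regularity of occupation measures}\label{sec:energy}

In Sections \ref{sec:energy}--\ref{sec:patch} we take $\lambda\ge\lambda_0$ and write $\delta=\lambda^{-1/2}$. The number $\lambda_0\ge1$ depends only on $D$ and the coefficients, and will be increased finitely many times. The constants $C,c$ do not depend on $\lambda$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm of $L^2(\R^d)$. Define
\[
\Lambda u=(\sqrt\lambda\,u,\nabla u),\qquad \hat a=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad
\cE(u,w)=\int\Lambda u\cdot\hat a\Lambda w,\qquad L=\lambda-\dv(a\nabla).
\]
Then $(\lambda-A)u=Lu+\tilde b\cdot\Lambda u$, where $\tilde b=(0,\dv a-b)$ is bounded. Since $a$ is Lipschitz, $L$ maps $H^2$ onto $L^2$ and
\begin{equation}\label{H2}
\|\nabla^2u\|+\sqrt\lambda\,\|\Lambda u\|\le C\|Lu\|.
\end{equation}
We have
\begin{equation}\label{M}
\Lambda Z_ku=Z_k\Lambda u+M_k\Lambda u,
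\end{equation}
where $M_k$ is the matrix $(\partial_i\tau_k^j)$ bordered by zeros. Write $Zg=(Z_1g,\dots,Z_mg)$ and set
\[
\cV=\{w\in H^1:\ Z_kw\in H^1,\ k=1,\dots,m\},\qquad [w]^2=\lambda\|\Lambda w\|^2+\|Z\Lambda w\|^2.
\]
Friedrichs' lemma states that $Z_k(g*j_\eps)-(Z_kg)*j_\eps\to0$ in $L^2$ for $g\in L^2$. It implies that $C_c^\infty$ is dense in $\cV$.

Let $q=l-\sum_kZ_k\tau_k$ and $Z_0=q\cdot\nabla$. Then $B=\sum_kZ_k^2+Z_0$; sums over $k$ always start at $k=1$. The \emph{reversed operator} is
\[
\Bc=\sum_kZ_k^2-Z_0.
\]
It satisfies $|(\lambda-\Bc)w|\le C(\sqrt\lambda\,|\Lambda w|+|Z\Lambda w|)$ for $w\in\cV$.

The field $q$ is merely bounded, but its derivatives have a useful form. For smooth coefficients,
\begin{equation}\label{dq}
\partial_iq^j=\partial_il^j-\sum_k\partial_i\tau_k\cdot\nabla\tau_k^j-\sum_kZ_k(\partial_i\tau_k^j).
\end{equation}
Thus $\partial_iq^j=g_0+\sum_kZ_kg_k$, where $g_0,\dots,g_m$ are bounded in terms of the Lipschitz constants. Using \eqref{dq}, one finds that the formal adjoint of $\Bc$ is
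\begin{equation}\label{adj}
\Bc^*=B+2\sum_k(\dv\tau_k)Z_k+c_0,\qquad c_0=\dv l+\sum_k\big((\dv\tau_k)^2-\tr(M_k^2)\big).
\end{equation}
An integral identity that involves only first derivatives of $\tau_k$ and $l$ extends from smooth to Lipschitz coefficients by mollification, since these derivatives then converge boundedly a.e.

\begin{lemma}\label{lem:comm}
Let $u\in C_c^\infty$.
\begin{itemize}
\item[a)] There are matrices $R_k$, with $|R_k|\le C$, such that for $w\in H^1$ and $k=1,\dots,m$,
\[
\cE(Z_ku,w)+(Lu,Z_kw)=\int\Lambda u\cdot R_k\Lambda w.
\]
\item[b)] For $w\in\cV$ there are $F_0,\dots,F_m$, independent of $u$, with $|F_0|\le C(|\Lambda w|+|Z\Lambda w|)$ and $|F_k|\le C|\Lambda w|$ for $k\ge1$, such that
\[
\cE(Bu,w)-(Lu,\Bc w)=\int F_0\cdot\Lambda u+\sum_k\int F_k\cdot Z_k\Lambda u.
\]
\item[c)] For $w\in H^2$, $(Lw,(\lambda-B)w)\ge c[w]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
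Suppose first that $\tau_k$ and $l$ are smooth and that $w\in C_c^\infty$. Put $\tau_0=q$ and
\[
Q_k(u,w)=\cE(Z_ku,w)+\cE(u,Z_kw),\qquad k=0,\dots,m.
\]
By \eqref{M} and integration by parts, $Q_k(u,w)=\int\Lambda u\cdot R_k\Lambda w$, where
\[
R_k=M_k^T\hat a+\hat aM_k-(\dv\tau_k)\hat a-Z_k\hat a.
\]
This proves (a). Next,
\[
\cE(Bu,w)-\cE(u,\Bc w)=\sum_k\big(Q_k(Z_ku,w)-Q_k(u,Z_kw)\big)+Q_0(u,w).
\]
By \eqref{M}, the sum has the form required in (b). By \eqref{dq}, and because $\hat a$ is Lipschitz, $R_0=R_0'+\sum_kZ_kR_k'$ with $|R_0'|,|R_k'|\le C$. One integration by parts along $Z_k$ shows that $Q_0(u,w)$ has the required form too. Only first derivatives of the coefficients appear in the result. Hence (a) and (b) follow in general by mollification and density.

For (c) we may assume $w\in C_c^\infty$. Applying (a) to the pair $(w,Z_kw)$ gives
\[
(Lw,(B+\Bc)w)=2\sum_k(Lw,Z_k^2w)=-2\sum_k\cE(Z_kw,Z_kw)+2\sum_k\int\Lambda w\cdot R_k\Lambda Z_kw.
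\]
Add (b) with $u=w$. The result is $(Lw,Bw)\le-c\|Z\Lambda w\|^2+C\|\Lambda w\|^2$, which gives (c) for large $\lambda_0$.
\end{proof}

A finite measure $\nu$ has \emph{finite energy} if
\[
\|\nu\|_*=\sup\{\nu(u):u\in C_c^\infty,\ \|\Lambda u\|\le1\}<\infty.
\]
This property does not depend on $\lambda$. It passes to smaller measures, because $u$ and $|u|$ have the same $H^1$ norm.

\begin{proposition}\label{prop:apriori}
Let $\mu_0,\mu_1$ be finite nonnegative measures satisfying \eqref{bar}, where $\nu$ has finite energy. Then $\mu_0$ has a density in $L^2$, and there is $w\in\cV$ such that $\mu_1(u)=\cE(u,w)$ for every Lipschitz $u$ with compact support.
\end{proposition}

\begin{proof}
Let $0<\eps\le\delta$. Set $w_\eps=L^{-1}\mu_1^\eps\in H^2$, $p=\|\mu_0^\eps\|$ and $n=[w_\eps]$. Both numbers are finite. We show that they are bounded as $\eps\to0$; the proposition then follows by weak compactness.

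The function $|\nabla j_1|$ is bounded by a constant times a finite sum of translates of $j_1$. Since $\mu_1\ge0$, it follows that $\|\nabla\mu_1^\eps\|\le C\eps^{-1}\|\mu_1^\eps\|$. Hence
$\|\mu_1^\eps\|^2=\cE(\mu_1^\eps,w_\eps)\le C\eps^{-1}\|\mu_1^\eps\|\,\|\Lambda w_\eps\|$. Together with \eqref{H2}, this gives
\begin{equation}\label{rev}
\eps\|\nabla^2w_\eps\|+\eps\|\mu_1^\eps\|\le C\delta n.
\end{equation}

Apply \eqref{bar} to $u*j_\eps$, with $u\in C_c^\infty$. Nonnegativity of the measures gives the pointwise bounds
\[
|(a\mu_0)^\eps-a\mu_0^\eps|\le C\eps\mu_0^\eps,\qquad |(b\mu_0)^\eps|\le C\mu_0^\eps,\qquad |(l\mu_1)^\eps-l\mu_1^\eps|\le C\eps\mu_1^\eps.
\]
In the same way,
\[
(\tau_k\tau_k^T\mu_1)^\eps=\tau_k\tau_k^T\mu_1^\eps+\tau_kv_k^T+v_k\tau_k^T+V_k,\qquad |v_k|\le C\eps\mu_1^\eps,\quad|V_k|\le C\eps^2\mu_1^\eps .
\]
Therefore, using \eqref{rev},
\begin{equation}\label{moll}
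(\mu_0^\eps,Lu)+(Lw_\eps,(\lambda-B)u)=\nu^\eps(u)+\mathcal R(u),
\end{equation}
where
\[
|\mathcal R(u)|\le Cp\,(\eps\|\nabla^2u\|+\|\nabla u\|)+C\delta n\,(\|Z\nabla u\|+\eps\|\nabla^2u\|+\|\nabla u\|).
\]
By density, this holds for all $u\in H^2$.

First take $u=w_\eps$. The first term in \eqref{moll} is $(\mu_0^\eps,\mu_1^\eps)\ge0$. Lemma \ref{lem:comm}(c) and \eqref{rev} then give
\[
n\le C\delta(\|\nu\|_*+p+n).
\]
Next take $u=L^{-1}\mu_0^\eps$, so that the first term is $p^2$. Lemma \ref{lem:comm}(b), with $\cE(Bu,w_\eps)$ written as $(Bu,Lw_\eps)$, extends to $u\in H^2$. By that identity and \eqref{H2}, the second term is at most $Cnp$ in absolute value. Hence
\[
p\le Cn+C\delta(\|\nu\|_*+p).
\]
For large $\lambda_0$ these two inequalities imply $n+p\le C\delta\|\nu\|_*$.
\end{proof}

\section{Dependence on the initial distribution}\label{sec:dep}

We now compare two solutions of \eqref{bar}. An unweighted estimate suffices for initial points in $D$. To reach the boundary we need a weighted one, and we prove the two together.

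\subsection{Weights}

For $O=D$ or $O=\R^d$ and $F\in L^2(\R^d;\R^{1+d})$, define $G_OF\in H_0^1(O)$ by
\[
\cE(u,G_OF)=\int F\cdot\Lambda u,\qquad u\in H_0^1(O).
\]
We write $G=G_{\R^d}$. The operator $\Lambda G_O$ is symmetric on $L^2$, with norm at most $C$.

\begin{lemma}\label{lem:power}
Suppose that $D$ satisfies the exterior corkscrew condition. There is $\beta\in(d-2,d)$ such that, with $K(x)=(\eps^2+|x|^2)^{-\beta/2}$,
\[
\int|\Lambda G_OF|^2K(\cdot-y)\le C\int|F|^2K(\cdot-y),\qquad y\in\R^d,\ \eps>0.
\]
\end{lemma}

\begin{proof}
We use the De Giorgi--Nash--Moser estimate in the following form. Let $O'\subset\R^N$ be open, and suppose that its complement occupies a fixed fraction of every ball centered outside $O'$. Let $v\in H^1(\ball(y,R))$ solve a homogeneous, uniformly elliptic equation in divergence form in $O'\cap\ball(y,R)$, with zero boundary values on $\partial O'$, and let $v=0$ outside $O'$. Then, for some $\alpha\in(0,1)$,
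\[
\int_{\ball(y,r)}|\nabla v|^2\le C(r/R)^{N-2+2\alpha}\int_{\ball(y,R)}|\nabla v|^2,\qquad r\le R.
\]
This is the interior and boundary H\"older estimate (\cite{LU68}, Chapter 3; \cite{GT01}, Sections 8.9--8.10) combined with the Caccioppoli and Poincar\'e inequalities.

Suppose that $F=0$ on $\ball(y,R)$, and let $v=G_OF$. Following Agmon, add a variable: the function $e^{i\sqrt\lambda t}v(x)$ solves the equation with matrix $\hat a$ in $\R\times(O\cap\ball(y,R))$, and its gradient has modulus $|\Lambda v|$. The estimate with $N=d+1$ gives
\[
\int_{\ball(y,r)}|\Lambda v|^2\le C(r/R)^{\beta_1}\|F\|^2,\qquad\beta_1=d-2+2\alpha.
\]
Let $S_0=\ball(y,\eps)$ and $S_i=\ball(y,2^i\eps)\setminus\ball(y,2^{i-1}\eps)$ for $i\ge1$. Fix $\beta\in(d-2,\beta_1)$. On the weighted space, the operator $1_{S_i}\Lambda G_O1_{S_j}$ has norm at most $C2^{(j-i)\beta/2-(j-i)_+\beta_1/2}$. These numbers are summable over $j-i\in\mathbb Z$, so Schur's test applies.
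\end{proof}

We use two choices of functions $\omega,\omega_0$ and of an exponent $\theta\in(0,1)$.
\begin{itemize}
\item \emph{The flat case.} $D$ is stable, $\omega=\omega_0=1$ and $\theta=1/2$.
\item \emph{The weighted case.} $D$ satisfies the exterior corkscrew condition, $\beta$ and $K$ are as in Lemma \ref{lem:power}, and $\theta$ is fixed with $\beta\theta>d-2$. For $z\in\R^d$ and $\eps\in(0,1]$, let $\pi$ be the law of $\xi^z$ at an independent exponential time of mean one. Set
\[
\omega=1+K*\pi,\qquad\omega_0=1+K(\cdot-z).
\]
\end{itemize}
In both cases let $W=\omega^{-\theta}$. Denote by $\|\cdot\|_W$ and $[\,\cdot\,]_W$ the norms computed with the measure $W\,dx$. They are equivalent to the unweighted norms, because $1\le\omega\le2\eps^{-\beta}$ in the weighted case. The constants below do not depend on $z$ or $\eps$.

Integrating Lemma \ref{lem:power} in $y$ shows that $\Lambda G_O$ is bounded on $L^2(\omega)$ and on $L^2(\omega_0)$. By the Stein--Weiss theorem \cite{SW58}, an operator of norm at most $C$ on both $L^2(dx)$ and $L^2(\omega)$ has norm at most $C$ on $L^2(\omega^\theta)$. Symmetry and duality now give
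\begin{equation}\label{GW}
\|\Lambda G_OF\|_W\le C\|F\|_W,\qquad\|\Lambda G_OF\|_{1/\omega_0}\le C\|F\|_{1/\omega_0}.
\end{equation}

\subsection{The reversed equation}

\begin{lemma}\label{lem:solve}
For $r_0,\dots,r_m,s\in H^1$ there is $\tilde w\in\cV$ such that $(\lambda-\Bc)\tilde w=r_0+\sum_kZ_kr_k+s$ and
\begin{equation}\label{solve}
[\tilde w]_W\le C\Big(\delta\|\Lambda r_0\|_W+\sum_k\|\Lambda r_k\|_W+\|\Lambda s\|_{W\omega/\omega_0}\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.} Let $\tau_k^n=\tau_k*j_{1/n}$ and $l^n=l*j_{1/n}$, with $n\ge1/\eps$ in the weighted case. Add $d$ constant fields $\tau^n_{m+i}=e_i/n$, and put $\tau_{m+i}=0$ and $r_{m+i}=0$. Approximate the data in $H^1$ by functions in $C_c^\infty$. The corresponding operator $\Bc^n$ is uniformly elliptic with smooth coefficients, and $\lambda-\Bc^n$ is coercive for $\lambda\ge\lambda_0$ by \eqref{adj}. The regularized equation therefore has a solution $w^n$ that lies in every $H^k$.

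Suppose that \eqref{solve} holds for $w^n$, uniformly in $n$. Along a subsequence, $w^n\rightharpoonup\tilde w$ in $H^1$. Since $\dv\tau_k^n\to\dv\tau_k$ boundedly a.e., $Z_k^n\Lambda w^n\to Z_k\Lambda\tilde w$ in distributions, hence weakly in $L^2$. It follows that $\Bc^nw^n\rightharpoonup\Bc\tilde w$ in $L^2$, and the lemma is proved. It remains to establish the uniform estimate.

\emph{Step 2: an inequality for the weight.} We claim that there are smooth functions $v_k$ with
\begin{equation}\label{super}
\Bc^n\omega\le C\omega-\omega_0+\sum_kZ_k^nv_k,\qquad|v_k|\le C\omega.
\end{equation}
This is trivial in the flat case. In the weighted case put $\Delta_k=\tau_k^n(x)-\tau_k(y)$. With $K$ and its derivatives evaluated at $x-y$, and subscripts indicating the variable on which an operator acts,
\[
\Bc^n_xK-B_yK=\sum_k\Big(Z^n_{k,x}(2\Delta_k\cdot\nabla K)-\Delta_k\cdot(\nabla^2K)\Delta_k\Big)-(l^n(x)-l(y))\cdot\nabla K.
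\]
Both $|\Delta_k|$ and $|l^n(x)-l(y)|$ are at most $C(\eps+|x-y|)$. Hence each of $\Delta_k\cdot\nabla K$, $\Delta_k\cdot(\nabla^2K)\Delta_k$ and $(l^n(x)-l(y))\cdot\nabla K$ is bounded by $CK$. Integrate against $\pi(dy)$ and use $\pi(Bf)=\pi(f)-f(z)$. This gives \eqref{super}.

\emph{Step 3: weighted coercivity.} From now on we drop the index $n$. Let $\phi=\log\omega$. We claim that, for smooth $g\in H^2$,
\begin{equation}\label{coer}
-\int g\,\Bc g\,W\ge c\int\Big(|Zg|^2+g^2|Z\phi|^2+g^2\frac{\omega_0}{\omega}\Big)W-C\int g^2W.
\end{equation}
Write $g=e^{\theta\phi/2}\chi$. Using $\Bc\phi=\Bc\omega/\omega-|Z\phi|^2$ and \eqref{adj}, we get
\[
-\int g\,\Bc g\,W=\int\Big(|Z\chi|^2-\theta\chi\,Z\chi\cdot Z\phi+\Big(\frac\theta2-\frac{\theta^2}4\Big)\chi^2|Z\phi|^2\Big)-\frac12\int\Big(c_0+\theta\frac{\Bc\omega}\omega\Big)\chi^2.
\]
The first integrand is a positive definite quadratic form in $(Z\chi,\chi Z\phi)$, because $0<\theta<1$. In the last integral we use \eqref{super} and the bound
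\[
\Big|\int\frac{Z_kv_k}\omega\chi^2\Big|\le C\int\big(|\chi||Z_k\chi|+\chi^2|Z_k\phi|+\chi^2\big),
\]
which comes from integration by parts. Young's inequality now gives \eqref{coer}, since $|Zg|^2W\le2|Z\chi|^2+\chi^2|Z\phi|^2$.

\emph{Step 4: the estimate.} Let $g=\Lambda w$, where $w$ is the regularized solution. By \eqref{M},
\[
\Lambda Z_k^2w=Z_k^2g+Z_k(M_kg)+M_kZ_kg+M_k^2g,\qquad\Lambda Z_0w=Z_0g+M_0g.
\]
By \eqref{dq}, $M_0g=M_0'g+\sum_k\big(Z_k(M_k'g)-M_k'Z_kg\big)$ with $|M_0'|,|M_k'|\le C$. Applying $\Lambda$ to the equation therefore gives
\[
(\lambda-\Bc)g=f_0+\sum_kZ_kf_k+\Lambda r_0+\Lambda s,
\]
where
\[
|f_0|\le C\Big(|g|+|Zg|+\sum_k|\Lambda r_k|\Big),\qquad|f_k|\le C(|g|+|\Lambda r_k|).
\]
Multiply by $gW$, integrate, and apply \eqref{coer} to each component of $g$. Integration by parts gives
\[
\Big|\int Z_kf_k\cdot g\,W\Big|\le C\int|f_k|\,\big(|Z_kg|+|g||Z_k\phi|+|g|\big)W.
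\]
Now use Young's inequality. Pair $\Lambda r_0$ with the term $\lambda\|g\|_W^2$, and $\Lambda s$ with the term $\int|g|^2W\omega_0/\omega$. All remaining terms containing $g$ are absorbed by the left side when $\lambda_0$ is large. This proves \eqref{solve}.
\end{proof}

\begin{lemma}\label{lem:ext}
If $y\in\cV$ and $(\lambda-\Bc)y=0$ a.e.\ outside $\cD$, then $y=0$ a.e.\ outside $\cD$.
\end{lemma}

\begin{proof}
The function $\Psi_\eps=\psi_\eps/(1+\psi_\eps)$ belongs to $C_b^2$. It is a concave increasing function of $\psi_\eps$, so Lemma \ref{lem:psi} and \eqref{adj} give $\Bc^*\Psi_\eps\le C\Psi_\eps$. Hence, first for $y\in C_c^\infty$ and then for $y\in\cV$,
\[
2\int\Psi_\eps\,y\,(\lambda-\Bc)y=2\int\Psi_\eps|Zy|^2+\int y^2(2\lambda-\Bc^*)\Psi_\eps\ge\lambda\int\Psi_\eps y^2 .
\]
As $\eps\to0$, $\Psi_\eps$ converges boundedly to $\psi/(1+\psi)$. This function vanishes exactly on $\cD$. The left side therefore tends to zero, and the lemma follows.
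\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Assume that we are in the flat or the weighted case. Let $\nu,\nu'$ have finite energy, and let $\Phi\in L^2$ satisfy $(\nu-\nu')(u)=\int\Phi\cdot\Lambda u$ for $u\in C_c^\infty$. Let $\mu_i$ and $\mu_i'$ be the occupation measures of some $P\in\Pi_\nu$ and $P'\in\Pi_{\nu'}$. Then $\mu_1-\mu_1'=Lw$, where $w\in\cV$ and
\[
[w]_W^2\le C(\sup\omega)^{1-\theta}\int\frac{|\Phi|^2}{\omega_0}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{prop:apriori} provides $w\in\cV$ and a density $p\in L^2$ for $\mu_0-\mu_0'$. The supports of the occupation measures give
\begin{equation}\label{supp}
p=0\ \text{ a.e.\ outside }\cD,\qquad\cE(u,w)=0\ \text{ for }u\in H_0^1(D).
\end{equation}
For large $\lambda_0$, the map $s\mapsto G(\Phi-s\tilde b)$ is a contraction of $H^1$ in the norm $\|\Lambda s\|_{1/\omega_0}$. This follows from \eqref{GW} and $|s|\le\delta|\Lambda s|$. Its fixed point $s$ satisfies
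\begin{equation}\label{s}
(s,(\lambda-A)u)=(\nu-\nu')(u)\quad(u\in C_c^\infty),\qquad\|\Lambda s\|_{1/\omega_0}\le C\|\Phi\|_{1/\omega_0}.
\end{equation}

\emph{Step 1: commuting the operators.} Subtracting the two equations \eqref{bar} gives
\[
(p-s,Lu+\tilde b\cdot\Lambda u)+\cE((\lambda-B)u,w)=0,\qquad u\in C_c^\infty.
\]
Define $r=p-s+(\lambda-\Bc)w\in L^2$. By Lemma \ref{lem:comm}(b),
\[
(Lu,r)=\int\big(F_0-(p-s)\tilde b\big)\cdot\Lambda u+\sum_k\int F_k\cdot Z_k\Lambda u.
\]
Let $r_k=-GF_k$ for $k\ge1$. By \eqref{M} and Lemma \ref{lem:comm}(a),
\[
\int F_k\cdot Z_k\Lambda u=(Lu,Z_kr_k)-\int(R_k\Lambda r_k+M_k^TF_k)\cdot\Lambda u.
\]
Since $LC_c^\infty$ is dense in $L^2$, we conclude that $r=r_0+\sum_kZ_kr_k$, where
\[
r_0=G\Big(F_0-(p-s)\tilde b-\sum_k(R_k\Lambda r_k+M_k^TF_k)\Big).
\]
By \eqref{GW}, $\|\Lambda r_k\|_W\le C\delta[w]_W$ for $k\ge1$, and $\|\Lambda r_0\|_W\le C([w]_W+\|p-s\|_W)$. The definition of $r$ gives $\|p-s\|_W\le\delta\|\Lambda r_0\|_W+C[w]_W$. Hence $\|\Lambda r_0\|_W\le C[w]_W$ for large $\lambda_0$.

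Lemma \ref{lem:solve} now provides $\tilde w\in\cV$ with $(\lambda-\Bc)\tilde w=r+s$ and
\begin{equation}\label{tw}
[\tilde w]_W\le C\delta[w]_W+C\|\Lambda s\|_{W\omega/\omega_0}.
\end{equation}

\emph{Step 2: recovering $w$ from $\tilde w$.} The function $y=w-\tilde w$ satisfies $(\lambda-\Bc)y=-p$. By \eqref{supp} and Lemma \ref{lem:ext}, $y$ vanishes outside $\cD$, and so does $Z_ky\in H^1$. Since $D$ is stable, both functions belong to $H_0^1(D)$.

For $u\in C_c^\infty(D)$ we have $Z_ku\in H_0^1(D)$. Thus \eqref{supp} and Lemma \ref{lem:comm}(a) give $\cE(u,w)=0$ and $\cE(u,Z_kw)=\int\Lambda u\cdot R_k\Lambda w$. In other words,
\[
y=-G_D(\hat a\Lambda\tilde w),\qquad Z_ky=G_D(R_k\Lambda w-\hat a\Lambda Z_k\tilde w).
\]
By \eqref{GW} and \eqref{M}, $[w]_W\le C[\tilde w]_W$.

Combining this with \eqref{tw} and increasing $\lambda_0$ for the last time, we get $[w]_W\le C\|\Lambda s\|_{W\omega/\omega_0}$. Since $W\omega=\omega^{1-\theta}$, the proposition follows from \eqref{s}.
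\end{proof}

\section{Uniqueness for patchwork martingale problems}\label{sec:patch}

\begin{theorem}\label{thm:stable}
Assume Condition \ref{H} and let $D$ be stable. If $\nu$ has finite energy, is absolutely continuous, or is carried by $D$, then $\Pi_\nu$ has exactly one element.
\end{theorem}

\begin{proof}
Let $\nu$ have finite energy. Proposition \ref{prop:main}, in the flat case with $\Phi=0$, shows that $\mu_1$ is determined by $\nu$. Then \eqref{bar} determines $\mu_0$, because $(\lambda-A)C_b^2\supset C_c^\infty$ by Schauder theory. Both measures have finite energy by Proposition \ref{prop:apriori}. So Lemma \ref{lem:law} applies to the set of measures of finite energy.

If $\nu$ has a density $f$, split a solution according to the integer part of $f(Y(0))$. Each piece is a solution whose initial measure has a bounded density, hence finite energy.

Finally, let $\nu$ be carried by $D$, and let $S>0$ be the exit time from $D$. Up to $S$, the process $Y$ is the $A$-diffusion, which is unique and has transition densities. For $t>0$ and $\Gamma\in\cF_t$ with $\Gamma\subset\{S>t\}$, the measure $P(\Gamma,\,Y(t)\in\cdot)$ is therefore absolutely continuous and independent of $P\in\Pi_\nu$. By Lemma \ref{lem:basic}(b) and the previous case, $P$ is determined on $\{S>t\}$. Let $t\to0$.
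\end{proof}

For the next two lemmas, assume the exterior corkscrew condition. Fix $\lambda\ge\lambda_0$ and $g\in C_c^\infty$, and set $J=\int_0^\infty e^{-\lambda t}g(Y)\,d\eta_1$.

\begin{lemma}\label{lem:U}
There is a bounded H\"older continuous function $U$ on $\R^d$ such that $EJ=\nu(U)$ whenever the initial measure $\nu$ has finite energy or is carried by $D$. In the first case,
\[
N(t)=\int_0^te^{-\lambda s}g(Y)\,d\eta_1+e^{-\lambda t}U(Y(t))
\]
is a martingale.
\end{lemma}

\begin{proof}
For $\nu$ of finite energy let $I(\nu)=EJ$. By Theorem \ref{thm:stable}, $I$ is well defined, additive and positively homogeneous. Also $|I(\nu)|\le\nu(\R^d)\sup|g|/\lambda$. Hence there is $U\in L^\infty$ with $I(\nu)=\nu(U)$ for all $\nu$ with bounded density. In the notation of Proposition \ref{prop:main},
\begin{equation}\label{II}
|I(\nu)-I(\nu')|=|\cE(g,w)|\le C\|\Lambda g\|_{1/W}\|\Lambda w\|_W\le C_g[w]_W.
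\end{equation}
The constant $C_g$ does not depend on $z$ or $\eps$, since $1/W\le\omega$ and $\beta<d$.

Let $\nu,\nu'$ be uniform distributions on balls of radius at least $\eps/4$ contained in $\ball(z,\eps)$. By Poincar\'e's inequality we can choose $\Phi$ supported in $\ball(z,\eps)$, with $\|\Phi\|^2\le C\eps^{2-d}$. On this ball $\omega_0\ge c\eps^{-\beta}$. The weighted case of Proposition \ref{prop:main} gives
\[
|\nu(U)-\nu'(U)|^2\le C_g\,\eps^{-\beta(1-\theta)}\,\eps^{\beta}\,\eps^{2-d}=C_g\,\eps^{\beta\theta-(d-2)}.
\]
The exponent is positive. Comparing averages over balls of dyadic radii shows that $U$ has a H\"older continuous version.

If $\nu$ has finite energy, then $\nu^\eps\to\nu$ in $H^{-1}$. The flat case of \eqref{II} gives $I(\nu)=\lim I(\nu^\eps)=\nu(U)$. The same identity holds for absolutely continuous $\nu$, by splitting as before. If $\nu$ is carried by $D$ and $S$ is the exit time from $D$, then
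$E[J;\,S>t]=E[e^{-\lambda t}U(Y(t));\,S>t]$, and letting $t\to0$ gives $EJ=\nu(U)$.

For the last assertion, let $\Gamma\in\cF_t$ and $t'>t$. Apply Lemma \ref{lem:basic}(b) with $H=1_\Gamma1_{[t,t']}$ and sum over $i=0,1$. The resulting solution has initial measure at most $\mu_0+\mu_1$, hence of finite energy. Since $J-N(s)=e^{-\lambda s}(J\circ\vartheta_s-U(Y(s)))$, we obtain
\[
E\Big[1_\Gamma\int_t^{t'}(J-N(s))\,ds\Big]=0.
\]
As $N$ is continuous, $N(t)=E[J\mid\cF_t]$.
\end{proof}

A solution that starts on the boundary may move there for a positive time, possibly within a polar set. The next lemma deals with this part of the path. For a path $\xi$ and $0\le t\le\infty$, let
\[
T(\xi)=\inf\{s\ge0:\xi(s)\in D\},\qquad N_t(\xi)=\int_0^te^{-\lambda s}g(\xi(s))\,ds+e^{-\lambda t}U(\xi(t)).
\]

\begin{lemma}\label{lem:bdry}
If $\xi$ is a $B$-diffusion and $S\le T(\xi)$ is a stopping time, then $EN_S(\xi)=EU(\xi(0))$.
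\end{lemma}

\begin{proof}
Define the bounded function $\chi(x)=EN_T(\xi^x)-U(x)$. It vanishes on $D$. By the strong Markov property,
\begin{equation}\label{smp}
EN_T(\xi)-EN_S(\xi)=E\big[e^{-\lambda S}\chi(\xi(S));\,S<T\big].
\end{equation}
It is therefore enough to prove that $\chi=0$.

Fix $x\notin D$, and write $\xi=\xi^x$ and $T=T(\xi)$. Let $x'$ be uniform on $\ball(x,r)$ and independent of the driving Brownian motion. Let $\xi'=\xi^{x'}$ be driven by the same Brownian motion, and let $T'$ be its hitting time of $\cD$.

Up to $T'$, the process $\xi'$ has the law of the patchwork solution with the same initial distribution. By Lemma \ref{lem:U}, $N_{t\wedge T'}(\xi')$ is a bounded martingale. By the Markov property it remains one in the filtration generated by $x'$ and the Brownian motion. Thus, for $S=T\wedge T'$, we have $EN_S(\xi')=EU(x')$. Moreover $E\sup_t|N_t(\xi')-N_t(\xi)|\to0$ as $r\to0$. Hence $EN_S(\xi)\to U(x)$, and \eqref{smp} gives
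\begin{equation}\label{chi}
|\chi(x)|\le\sup|\chi|\;\limsup_{r\to0}E[e^{-\lambda S};\,S<T].
\end{equation}

Let $t_1\in(0,1]$ and $p=\xi(T\wedge t_1)$, so that $p\notin D$. The increment $x'-x$ is independent of $p$. By the corkscrew condition,
\[
P\big(\dist(p+x'-x,\cD)\ge c_Dr/2\big)\ge(c_D/2)^d.
\]
The Lipschitz condition and Doob's inequality give
\[
P\Big(\sup_{t\le t_1}|\xi'(t)-\xi(t)-(x'-x)|\ge c_Dr/2\Big)\le Ct_1.
\]
Fix $t_1$ with $Ct_1\le c_1:=\frac12(c_D/2)^d$. With probability at least $c_1$ we then have $\xi'(T\wedge t_1)\notin\cD$. Since $\xi'$ cannot leave $\cD$, on this event $T'>T\wedge t_1$, so either $S=T$ or $S>t_1$. Consequently
\[
E[e^{-\lambda S};\,S<T]\le1-c_1(1-e^{-\lambda t_1}).
\]
This bound is less than one and independent of $x$ and $r$. By \eqref{chi}, $\chi=0$.
\end{proof}

\begin{theorem}\label{thm:cork}
Assume Condition \ref{H} and the exterior corkscrew condition. Then $\Pi_\nu$ has exactly one element for every $\nu$. The solutions $P_x\in\Pi_x$ form a strong Markov family and depend continuously on $x$.
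\end{theorem}

\begin{proof}
We use the following consequence of Krylov's estimate (\cite{Kr80}, Chapter 2). Let $Y$ be an It\^o process with bounded drift and bounded diffusion matrix $a_t$, and let $\Gamma\subset\R^d$ be a null set. Then, almost surely, the set $\{t:Y(t)\in\Gamma,\ \det a_t>0\}$ has measure zero.

For a patchwork solution, $a_t\ge(d\eta_0/dt)\,a(Y(t))$. Since $\partial D$ is a null set, $\eta_0$ does not charge the times at which $Y\in\partial D$. Hence $\eta_0(S)=0$, where $S=T(Y)$.

The stopping times $S_n=\inf\{t:\dist(Y(t),D^c)\ge1/n\}$ decrease to $S$, and $Y(S_n)\in D$ when $S_n<\infty$. By Lemmas \ref{lem:basic}(b) and \ref{lem:U},
\[
EJ=E\Big[\int_0^{S_n}e^{-\lambda t}g(Y)\,d\eta_1+e^{-\lambda S_n}U(Y(S_n))\Big]\longrightarrow EN_S(Y).
\]
By Lemmas \ref{lem:basic}(c) and \ref{lem:bdry}, the limit equals $\nu(U)$. Thus $\nu$ determines $\mu_1$, and then $\mu_0$ as in Theorem \ref{thm:stable}. Now apply Lemma \ref{lem:law} to the set of all finite measures. Continuity and the strong Markov property follow from uniqueness and Lemma \ref{lem:basic}(a),(b).
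\end{proof}

\section{Constrained martingale problems and the comparison principle}\label{sec:con}

Let $\partial_0D=\{x\in\partial D:\rho(x)=0\}$ and $T_0^x=\inf\{t\ge0:\xi^x(t)\notin\partial_0D\}$. We consider two properties of the $B$-diffusion. The second implies the first.

\begin{condition}\label{NT}
$P(T_0^x<\infty)>0$ for every $x\in\partial_0D$.
\end{condition}

\begin{condition}\label{IM}
$P(T_0^x=0)=1$ for every $x\in\partial_0D$.
\end{condition}

The physical time of a patchwork solution is
\[
\zeta(t)=\eta_0(t)+\int_0^t\rho(Y)\,d\eta_1.
\]

\begin{lemma}\label{lem:clock}
Consider patchwork solutions that start in $\cD$. Under Condition \ref{NT}, they all satisfy $Ee^{-\zeta(t)}\le Ce^{-ct}$. Under Condition \ref{IM}, $\zeta$ is a.s.\ strictly increasing.
\end{lemma}

\begin{proof}
Let $S=\inf\{t:\zeta(t)>0\}$. By Lemma \ref{lem:basic}(c),(d), on $[0,S)$ the process $Y$ is a $B$-diffusion that stays in $\partial_0D$. Under Condition \ref{IM}, therefore, $S=0$. Applying this after each rational time proves the second assertion.

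Let $k(t)$ be the supremum of $Ee^{-\zeta(t)}$ over the solutions in question. It is attained, by compactness, and $k(t+s)\le k(t)k(s)$ by Lemma \ref{lem:basic}(b). If $k\equiv1$, the compact sets of solutions with $\zeta(t)=0$ a.s.\ are nonempty and nested. Some solution then has $S=\infty$ a.s., which contradicts Condition \ref{NT}. So $k(t)<1$ for some $t$, and $k$ decays exponentially.
\end{proof}

\begin{theorem}\label{thm:con}
Assume Condition \ref{H}.
\begin{itemize}
\item[a)] Let $D$ be stable. For every initial distribution carried by $D$, the constrained martingale problem has at most one solution $(X,\gamma)$ in law. Under Condition \ref{IM} it has exactly one.
\item[b)] Let $D$ satisfy the exterior corkscrew condition. For every initial distribution on $\cD$, there is at most one solution in law. A solution exists for every initial distribution if and only if Condition \ref{IM} holds. In that case $X$ is a Feller process on $\cD$ with continuous paths.
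\end{itemize}
\end{theorem}

\begin{proof}
Let $(X,\gamma)$ be a solution. The process $\gamma_0+\gamma$ is continuous, and its increment over $[s,t]$ is at least $(t-s)/(1+\sup\rho)$. Its inverse is thus a continuous, strictly increasing family of bounded stopping times. Let $(Y,\eta_0,\eta_1)$ be the composition of $(X,\gamma_0,\gamma)$ with this inverse.

Optional sampling gives the martingale property in Definition \ref{def:patch}. That property implies $E|Y(t)-Y(s)|^4\le C|t-s|^2$, so $Y$ is continuous. Hence $(Y,\eta_0,\eta_1)$ is a patchwork solution. The inverse of $\gamma_0+\gamma$ is exactly $\zeta$, so
\begin{equation}\label{tc}
(X,\gamma)=(Y,\eta_1)\circ\zeta^{-1}.
\end{equation}
Both uniqueness statements now follow from Theorems \ref{thm:stable} and \ref{thm:cork}.

Assume Condition \ref{IM} and take any patchwork solution that starts in $\cD$. By Lemma \ref{lem:clock}, $\zeta$ is strictly increasing and $E\zeta^{-1}(t)<\infty$. By optional sampling, \eqref{tc} defines a solution of the constrained problem. The map \eqref{tc} is continuous at every path for which $\zeta$ is strictly increasing and unbounded. In case (b), the Markov and Feller properties of $X$ therefore follow from Theorem \ref{thm:cork}.

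Finally, in case (b), suppose that $P(T_0^x>0)>0$ for some $x\in\partial_0D$. Follow $\xi^x$, with $\eta_0=0$, until $T_0^x\wedge1$, and continue with the family $(P_y)$. The result is a patchwork solution, so it is $P_x$. With positive probability $\zeta$ is not strictly increasing under $P_x$. By the first part of the proof, the constrained problem has no solution from $x$.
\end{proof}

Costantini and Kurtz \cite{CK15} derive uniqueness from comparison. The next lemma lets us argue in the opposite direction. From here on, $\lambda>0$ is arbitrary.

\begin{lemma}\label{lem:sub}
Let $u$ be a subsolution of \eqref{res}, $x\in\cD$ and $t>0$. There is $P\in\Pi_x$ with
\[
u(x)\le E\Big[\int_0^te^{-\lambda\zeta}h(Y)\,d\zeta+e^{-\lambda\zeta(t)}u(Y(t))\Big].
\]
\end{lemma}

\begin{proof}
Extend $h$ to a function in $C_c(\R^d)$. Extend $u$ outside $\cD$ by a constant smaller than $\inf u$ and $-\sup|h|/\lambda$; the extension is upper semicontinuous. Let $d_0=1\wedge\dist(\cdot,\cD)$ and $d_1=1\wedge\dist(\cdot,D^c)$. For each $n$, $u$ is a viscosity subsolution on $\R^d$ of
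\[
\min\big\{\lambda u-h-Au+nd_0,\ \rho(\lambda u-h)-Bu+nd_1\big\}=0.
\]
On $\cD$ this follows from the definition of a subsolution. Outside $\cD$, a test function $f$ has a local minimum at the point of contact, so $Bf\ge0$ and the second expression is nonpositive.

This is the Bellman equation for the controlled diffusion with generator $\kappa A+(1-\kappa)B$, where the control $\kappa=d\eta_0/dt$ takes values in $[0,1]$. The drift, dispersion and discount rate are bounded and Lipschitz in the state, uniformly in $\kappa$. The running reward is bounded and uniformly continuous. For such a problem with a bounded Lipschitz terminal reward, the finite horizon value function is a bounded continuous viscosity solution of the parabolic Bellman equation. It dominates every bounded upper semicontinuous subsolution with smaller terminal values (\cite{FS06}, Chapter V; \cite{CIL92}).

Choose bounded Lipschitz functions $\varphi_n\downarrow u$. Viewing $u$ as a time-independent subsolution, we find controls for which
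\[
u(x)-\frac1n\le E\Big[\int_0^te^{-\lambda\zeta}\big(h(Y)\,d\zeta-nd_0(Y)\,d\eta_0-nd_1(Y)\,d\eta_1\big)+e^{-\lambda\zeta(t)}\varphi_n(Y(t))\Big].
\]
In particular, $E\int_0^t(d_0(Y)\,d\eta_0+d_1(Y)\,d\eta_1)=O(1/n)$. After time $t$, use the feedback $\kappa_n$ from the proof of Lemma \ref{lem:basic}. The resulting laws are tight, and every limit point belongs to $\Pi_x$. Drop the penalty terms, bound $\varphi_n$ by $\varphi_k$ for $n\ge k$, and let first $n$ and then $k$ tend to infinity.
\end{proof}

\begin{theorem}\label{thm:comp}
Assume Condition \ref{H}.
\begin{itemize}
\item[a)] If $D$ is stable and Condition \ref{NT} holds, then $u\le v$ in $D$ for every subsolution $u$ and supersolution $v$ of \eqref{res}.
\item[b)] If $D$ satisfies the exterior corkscrew condition, the comparison principle holds if and only if Condition \ref{NT} holds. The unique viscosity solution is then
\[
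u(x)=E^{P_x}\int_0^\infty e^{-\lambda\zeta}h(Y)\,d\zeta.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume Condition \ref{NT}, and let $x\in\cD$ be a point for which $\Pi_x$ is a singleton. Applying Lemma \ref{lem:sub} to $u$ and to $-v$ gives
\[
u(x)-v(x)\le\sup|u-v|\;E^{P_x}e^{-\lambda\zeta(t)}.
\]
The right side tends to zero by Lemma \ref{lem:clock}. With Theorems \ref{thm:stable} and \ref{thm:cork}, this proves (a) and the sufficiency in (b).

The function $u$ displayed in (b) is continuous, by Theorem \ref{thm:cork} and Lemma \ref{lem:clock}. By the Markov property, $e^{-\lambda\zeta(t)}u(Y(t))+\int_0^te^{-\lambda\zeta}h(Y)\,d\zeta$ is a martingale. If $u-f$ has maximum zero at $x$, It\^o's formula therefore gives
\[
E^{P_x}\int_0^te^{-\lambda\zeta}\Big((\lambda f-h-Af)(Y)\,d\eta_0+(\rho(\lambda f-h)-Bf)(Y)\,d\eta_1\Big)\le0.
\]
Divide by $t$ and let $t\to0$, noting that $E^{P_x}\eta_1(t)=o(t)$ if $x\in D$. This shows that $u$ is a subsolution. In the same way it is a supersolution.

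Now suppose that Condition \ref{NT} fails, so that
\[
\Gamma=\{x\in\partial_0D:\ T_0^x=\infty\text{ a.s.}\}
\]
is nonempty. This set is closed, by continuity of $\xi^x$ in $x$. It is invariant for the $B$-diffusion, by the Markov property. Take $h=0$. The zero function is a supersolution by Condition \ref{H}(b).

We claim that $1_\Gamma$ is a subsolution. Let $1_\Gamma-f$ attain its maximum over $\cD$ at $x$. If $x\in\Gamma$, then $x$ minimizes $f$ over $\Gamma$, so $Bf(x)\ge0$; also $\rho(x)=0$. If $x\notin\Gamma$, then $x$ minimizes $f$ over $\cD$, so $Af(x)\ge0$ for $x\in D$ and $Bf(x)\ge0$ for $x\in\partial D$. This proves the claim, and the comparison principle fails.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Tangential reflection}

Let $D$ be a bounded $C^1$ domain with inward normal $\mathbf n$. Let $\rho=0$ and $B=l\cdot\nabla$, where $l$ is Lipschitz and
\[
l\cdot\mathbf n\ge0\qquad\text{on }\partial D.
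\]
At a boundary maximum $\nabla f$ is a nonpositive multiple of $\mathbf n$, so Condition \ref{H}(b) holds. The constrained problem is the weak formulation of
\begin{equation}\label{sder}
dX=b(X)\,dt+\sqrt{2a(X)}\,d\mathsf W+l(X)\,d\gamma.
\end{equation}
Theorems \ref{thm:con} and \ref{thm:comp} give the following. Constant curves count as integral curves.

\begin{corollary}
Uniqueness in law holds for \eqref{sder} from every point of $\cD$, whatever the set $\{l\cdot\mathbf n=0\}$ may be. Solutions exist from all points if and only if no integral curve of $l$ stays in $\partial D$ for a positive time. The comparison principle holds if and only if no integral curve stays in $\partial D$ for all positive times.
\end{corollary}

For uniformly elliptic $A$, this removes the structural assumptions in Section 6.1 of \cite{CK15}. For degenerate $A$, some such assumption is necessary.

\begin{example}
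Let $D\subset\R^2$ be a smooth domain that agrees with $\{x_1+x_2^3>0\}$ in a neighborhood of the origin. Let $l=(0,1)$ there, and let $l$ point strictly inward on the rest of the boundary. Then $l$ is tangential only at the origin. Take $A=-x_2\chi(x)\partial_1$, where $\chi\ge0$ is a smooth cutoff supported in that neighborhood and equal to one near the origin.

From the origin, $X=0$, $\gamma=0$ is a solution. A second one is given by
\[
X_1=-X_2^3,\qquad X_2=\gamma,\qquad 3X_2\dot X_2=\chi(X),
\]
with $X_2(t)=(2t/3)^{1/2}$ for small $t$.
\end{example}

\subsection{Degenerate second order boundary conditions}

Let $D=\{\varphi>0\}$, where $\varphi\in C_b^2(\R^d)$ and $\nabla\varphi\ne0$ on $\{\varphi=0\}$. Suppose that
\[
\tau_k\cdot\nabla\varphi=0,\qquad B\varphi\ge0\qquad\text{on }\partial D.
\]
These are Wentzell's conditions, and they imply Condition \ref{H}(b). Indeed, if $f$ has a maximum at $x\in\partial D$, then $\nabla(f+t\varphi)(x)=0$ for some $t\ge0$. The Hessian of $f+t\varphi$ at $x$ is nonpositive on the tangent space, so $Bf(x)\le-tB\varphi(x)\le0$.

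Theorem \ref{thm:con}(b) thus gives uniqueness for every such boundary condition with Lipschitz $\tau_k$, $l$ and $\rho$. The usual transversality assumption, $B\varphi+\rho>0$, is not needed. The reflection coefficient $B\varphi$, the stickiness $\rho$ and the fields $\tau_k$ may all vanish together.

\subsection{Domains with continuous boundary}

\begin{corollary}
Let $D$ be any bounded open set, and let $l$ be a bounded Lipschitz field whose flow $\Theta_t$ maps $\cD$ into $D$ for every $t>0$. Let $a,b$ satisfy Condition \ref{H}(a). Then, from every point of $D$, equation \eqref{sder} has a weak solution, and it is unique in law.
\end{corollary}

\begin{proof}
Conditions \ref{H}(b) and \ref{IM} are immediate. If $u\in H^1$ vanishes outside $\cD$, then $u\circ\Theta_{-t}$ is supported in the compact set $\Theta_t(\cD)\subset D$. It converges weakly to $u$ in $H^1$ as $t\downarrow0$. Hence $D$ is stable, and Theorem \ref{thm:con}(a) applies.
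\end{proof}

Ball and Zarnescu \cite{BZ17} show that every bounded domain which lies locally above the graph of a continuous function admits a smooth field with this property. No modulus of continuity is required. For a concrete example, let $R$ be any positive continuous function on the unit sphere, and take
\[
D=\{re:\ |e|=1,\ 0\le r<R(e)\},\qquad l(x)=-x\ \text{ near }\cD.
\]
The boundary may be nowhere differentiable and have infinite area. The reflecting diffusion is nevertheless a semimartingale and is unique in law.

\subsection{Unstable domains}

\begin{proposition}\label{prop:nec}
Let $A=\Delta$ and $B=0$, and let $\nu$ have a positive density on $\R^d$. If $\Pi_\nu$ is a singleton, then $D$ is stable. Thus the conclusion of Theorem \ref{thm:stable} holds for all $A,B$ satisfying Condition \ref{H} if and only if $D$ is stable.
\end{proposition}

\begin{proof}
Let $S$ and $S'\ge S$ be the exit times of the $A$-diffusion from $D$ and from $\cD$. Stopping the diffusion and the clock $\eta_0$ at either time gives a patchwork solution. Uniqueness therefore implies $S=S'$ a.s.\ from almost every point.

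Let $D_n=\{\dist(\cdot,D)<1/n\}$. The exit times from $D_n$ decrease to $S'$. For $f\in C_c^\infty$, the resolvent of the diffusion killed outside an open set $O$, applied to $f$, is the $\cE$-orthogonal projection of $L^{-1}f$ onto $H_0^1(O)$. Letting $n\to\infty$, we see that the projections onto $H_0^1(D)$ and onto $\bigcap_nH_0^1(D_n)$ agree on a dense set. The two spaces are thus equal. The second consists of all functions in $H^1$ that vanish a.e.\ outside $\cD$.
\end{proof}

\end{document}
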